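\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ccc}{\mathsf{CCC}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\whp}{\textit{whp}}

\title{Perturbed Balancing Networks, One Round at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A balancer divides the tokens of two processors evenly, and its direction decides who gets an odd token. Friedrich, Sauerwald and Vilenchik bounded the discrepancy of an arbitrary network of balancers whose directions are set by an adversary and then reversed independently with probability $\alpha$. We prove their theorem in under a page, by iterating one elementary inequality about a single round. The bound we obtain is smaller than the one their argument gives, and it implies their printed bound for every fixed $\alpha<1/2$. At $\alpha=1/2$ one printed coefficient has to be raised from $1$ to $\sqrt{\ln 4}\approx1.18$. A separate construction shows that this is necessary.
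\end{abstract}

\maketitle

\section{Introduction}

This note is about the effect of biased rounding on load balancing. We first recall the two lines of work that meet in this question, and then describe the model and our proof.

\subsection{Balancing networks}

Balancing networks go back to Aspnes, Herlihy and Shavit~\cite{AHS}. Such a network is a sequence of matchings on $n$ processors, and matched processors share their tokens as equally as they can. Its quality is the \emph{discrepancy} of the output, the largest load minus the smallest. The basic example is $\ccc_n$, where $n$ is a power of two and round $i\le\log n$ matches the binary strings that differ only in bit $i$. Its discrepancy is at most $\log n$ for any directions of the balancers~\cite{HT}, and $\log\log n+\Theta(1)$ \whp\ for random directions~\cite{MS}.\footnote{Here \whp\ means with probability $1-o(1)$ as $n\to\infty$. We write $\log$ for $\log_2$.}

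General networks are studied by comparison with an idealized process in which load is divisible. Rabani, Sinclair and Wanka~\cite{RSW} did this for arbitrary rounding, and Friedrich and Sauerwald~\cite{FS} for unbiased random rounding. The later analyses of unbiased rounding are the closest to ours. Following work on diffusion~\cite{BCFFS}, Sauerwald and Sun~\cite{SS} write the deviation as a weighted sum of all rounding errors, expose the balancers one at a time, and bound the differences of the resulting Doob martingale by a case analysis. Berenbrink et al.~\cite{BEFHKKS} prove a Hoeffding-type bound for convex combinations of loads in the same unbiased model.

\subsection{Smoothed analysis}

In the spirit of Spielman and Teng~\cite{ST}, Friedrich, Sauerwald and Vilenchik~\cite{FSV} interpolate between arbitrary and random directions. Their difficulty is that the rounding errors are both dependent and biased. They compare the errors with an independent sum in which every balancer has an excess token. This comparison takes several pages and rests on two further lemmas about biased sums \cite[Lemmas~3.2--3.4]{FSV}. We know of no other proof for general $\alpha$.

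\subsection{The Model}

A network consists of matchings $M^{(1)},\dots,M^{(T)}$ on $n$ vertices, whose directed edges are the balancers. In round $t$ the endpoints of each edge of $M^{(t)}$ split their tokens evenly, and an excess token follows the direction of the edge. In the \emph{$\alpha$-perturbed} network every direction is reversed independently with probability $\alpha\in[0,1/2]$. We put $\beta=\frac12-\alpha$.

The row vector $y^{(t)}$ holds the loads after round $t$. The input $y^{(0)}$ has average $\mu$ and discrepancy $K$. The matrix $\bP^{(t)}$ replaces the two coordinates of each edge of $M^{(t)}$ by their mean. We write $\bP^{[i,j]}=\bP^{(i)}\cdots\bP^{(j)}$, the identity if $i>j$. The idealized process is $\xi^{(t)}=y^{(0)}\bP^{[1,t]}$.

We use $\|\cdot\|$ for the Euclidean norm and its operator norm, $e_w$ for a unit column vector, and $\one$ and $\bJ$ for the all-one vector and matrix. For a doubly stochastic $\bA$, let $\lambda(\bA)=\|\bA-\bJ/n\|$. For times $t_1\le t_2$ the two parameters of~\cite{FSV} are
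\[
\Lambda_1=\max_w\Bigg(\log n\sum_{t=1}^{t_1}\sum_{(u,v)\in M^{(t)}}\Big(\bP^{[t+1,t_2]}_{u,w}-\bP^{[t+1,t_2]}_{v,w}\Big)^2\Bigg)^{1/2},
\qquad
\Lambda_2=\lambda\big(\bP^{[1,t_2]}\big)\sqrt n\,K.
\]

\begin{rem}
In~\cite{FSV}, $\lambda$ is the second largest absolute eigenvalue, and the proof takes $\bP^{[1,t_2]}$ to be symmetric. For symmetric matrices the two definitions agree. In general ours, the second singular value, is needed. Take $\ccc_n$ with $n\ge4$ and move one balancer $(u,v)$ from the first round to a new last round. The product is rotated cyclically, so its eigenvalues are still $1,0,\dots,0$. Yet $K$ tokens on $u$, with $n\mid K$, leave discrepancy $2K/n$, which is unbounded in $K$.
\end{rem}

\subsection{Our Contribution}

The main theorem of~\cite{FSV} (Theorem~1.1 there) states that for $t_1<t_2\le T$ the discrepancy at time $t_2$ is \whp\ at most
\[
\Delta:=(t_2-t_1)+3\beta t_1+\Lambda_1+\Lambda_2 .
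\]
Its proof bounds $\|y^{(t_2)}-\mu\one\|_\infty$ by $\Delta$, and so gives discrepancy $2\Delta$. We prove the following.

\begin{thm}\label{thm:upper}
Consider any $\alpha$-perturbed network, any input, any $0\le t_1\le t_2\le T$ and any $c>0$. With probability at least $1-2n^{1-c^2/\ln4}$,
\[
\|y^{(t_2)}-\mu\one\|_\infty\le\tfrac12\big((t_2-t_1)+2\beta t_1+c\Lambda_1+\Lambda_2\big).
\]
In particular, since $1.2^2>\ln 4$, the discrepancy at time $t_2$ is \whp\ at most
\begin{equation}\label{eq:disc}
(t_2-t_1)+2\beta t_1+1.2\Lambda_1+\Lambda_2 .
\end{equation}
\end{thm}

Thus $\|y^{(t_2)}-\mu\one\|_\infty\le0.6\Delta$ \whp\ for every $\alpha$, which improves what is proved in~\cite{FSV}. The printed discrepancy bound follows too, unless $\alpha$ is very close to $1/2$.

\begin{cor}\label{cor:printed}
If $\alpha\le\frac12-1/\sqrt{\log n}$, the discrepancy at time $t_2$ is \whp\ at most $\Delta$.
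\end{cor}

The idea of the proof is to bound one balancer's effect on an exponential moment by a single number. This number covers both directions, and it also covers the case of no excess token. So it never matters which balancers have an excess token, and the bound can be multiplied over balancers and rounds. No comparison sum is needed, nor the centering and martingale differences that an adaptation of~\cite{SS} would involve. The only probabilistic tools are Markov's inequality and the union bound.

The ingredients have precedents. Multiplying exponential moments is the method of Hoeffding~\cite{Hoe} and Azuma~\cite{Azu}, and for $\beta=0$ our one-round lemma is the usual step in their proofs. The idealized process is from~\cite{RSW}, and we bound the last $t_2-t_1$ rounds deterministically as in~\cite{FSV}.

For $\alpha$ outside the range of Corollary~\ref{cor:printed} we claim only Theorem~\ref{thm:upper}. Some restriction is unavoidable, because the printed bound is false at $\alpha=1/2$. In fact our coefficient of $\Lambda_1$ is the best possible.

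\begin{thm}\label{thm:lower}
Let $\alpha=1/2$ and $0<c<\sqrt{\ln4}$. For infinitely many $n$ there are a network, an input and times $t_1<t_2$ such that $\Lambda_2=0$ and the discrepancy at time $t_2$ is \whp\ larger than $(t_2-t_1)+c\Lambda_1$.
\end{thm}

\subsection{Paper's Organization}

Section~\ref{sec:upper} contains the whole proof of Theorem~\ref{thm:upper}. Section~\ref{sec:derive} derives Corollary~\ref{cor:printed} and the bounds for periodic networks and $\ccc_n$. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. No upper bound depends on that section.

\section{Proof of the Upper Bound}\label{sec:upper}

We follow a weighted sum of the loads through one round, and then iterate.

\begin{lem}\label{lem:round}
Let one round, with matching $M$ and matrix $\bP$, turn a fixed load vector $y$ into $y'$. For every real column vector $a$, the difference $X=y'a-y\bP a$ satisfies
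\[
|X|\le\tfrac12\|a\|_1
\qquad\text{and}\qquad
\Ex{e^{X}}\le\exp\Big(\beta\|a\|_1+\tfrac18\sum_{(u,v)\in M}(a_u-a_v)^2\Big).
\]
\end{lem}

\begin{proof}
The balancers contribute independently to $X$. With $z=|a_u-a_v|/2$, balancer $(u,v)$ contributes $0$ if $y_u+y_v$ is even. Otherwise it contributes $\pm z$, each sign having probability at most $\frac12+\beta$. In both cases its factor in $\Ex{e^X}$ is at most
\[
(\tfrac12+\beta)e^{z}+(\tfrac12-\beta)e^{-z}=(1+2\beta\tanh z)\cosh z\le e^{2\beta z+z^2/2}.
\]
Since $M$ is a matching, the numbers $z$ sum to at most $\frac12\|a\|_1$. Both claims follow.
\end{proof}

\begin{pro}\label{pro:dev}
With probability at least $1-2n^{1-c^2/\ln4}$,
\[
\|y^{(t_2)}-\xi^{(t_2)}\|_\infty\le\tfrac12(t_2-t_1)+\beta t_1+\tfrac c2\Lambda_1 .
\]
\end{pro}

\begin{proof}
Fix a vertex $w$. Let $a^{(t)}=\bP^{[t+1,t_2]}e_w$, a probability vector, and let $Z_t=y^{(t)}a^{(t)}$. Then $Z_0=\xi^{(t_2)}_w$, $Z_{t_2}=y^{(t_2)}_w$, and
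\[
Z_t-Z_{t-1}=y^{(t)}a^{(t)}-y^{(t-1)}\bP^{(t)}a^{(t)}.
\]
The first part of Lemma~\ref{lem:round} gives $|Z_{t_2}-Z_{t_1}|\le\frac12(t_2-t_1)$. Apply the second part with $a=\theta a^{(t)}$, conditionally on the rounds before $t$, for $t=t_1,\dots,1$ in turn. For every real $\theta$ this gives
\[
\Ex{e^{\theta(Z_{t_1}-Z_0)}}\le\exp\Big(|\theta|\beta t_1+\frac{\theta^2\Lambda_1^2}{8\log n}\Big).
\]
If $\Lambda_1=0$, every contribution up to round $t_1$ vanishes and $Z_{t_1}=Z_0$. Otherwise Markov's inequality with $\theta=\pm2c\log n/\Lambda_1$ yields
\[
\Pro{|Z_{t_1}-Z_0|>\beta t_1+\tfrac c2\Lambda_1}\le2e^{-(c^2/2)\log n}=2n^{-c^2/\ln4}.
\]
Take the union bound over $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The input lies in an interval of length $K$, so its variance is at most $K^2/4$. That is, $\|y^{(0)}-\mu\one\|\le\sqrt nK/2$. Hence
\[
\|\xi^{(t_2)}-\mu\one\|_\infty\le\big\|(y^{(0)}-\mu\one)(\bP^{[1,t_2]}-\bJ/n)\big\|\le\tfrac12\Lambda_2 .
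\]
Add this to Proposition~\ref{pro:dev}.
\end{proof}

\section{Deriving the Special Cases}\label{sec:derive}

The sum in $\Lambda_1$ telescopes, an observation we take from~\cite{SS}. Indeed,
\begin{equation}\label{eq:energy}
\sum_{(u,v)\in M}(a_u-a_v)^2=2\big(\|a\|^2-\|\bP a\|^2\big).
\end{equation}
A probability vector has squared norm at least $1/n$, so
\begin{equation}\label{eq:lambda}
\Lambda_1^2\le2\log n\cdot\max_w\Big(\|\bP^{[t_1+1,t_2]}e_w\|^2-\tfrac1n\Big)
\le2\log n\cdot\lambda\big(\bP^{[t_1+1,t_2]}\big)^2\le 2\log n .
\end{equation}

\subsection{Proof of Corollary~\ref{cor:printed}}

The discrepancy never grows, so we may assume $\Lambda_2<K$. Then $\|\bP^{[1,t_2]}e_w\|^2\le\frac1n+\lambda(\bP^{[1,t_2]})^2<\frac2n$. This probability vector has at most $2^{t_2}$ nonzero entries, whence $t_2>\log n-1$.

If $t_1\ge\frac13\log n$, then $\beta t_1\ge\frac13\sqrt{\log n}\ge0.2\Lambda_1$ by~\eqref{eq:lambda}, and~\eqref{eq:disc} is at most $\Delta$. Otherwise $t_2-t_1>\frac23\log n-1$, and we use~\eqref{eq:disc} with another value in place of $t_1$. For $\beta\ge\frac13$ the value $0$ gives $t_2+\Lambda_2\le\Delta$. For $\beta<\frac13$ the value $t_2$ gives at most
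\[
\tfrac23(t_2-t_1)+2\beta t_1+1.2\sqrt{2\log n}+\Lambda_2,
\]
which is below $\Delta$ for large $n$.\qed

\subsection{The periodic case}

Let $d$ matchings with product $\bQ$ be repeated, and let $\nu=1-\lambda(\bQ)>0$ and $K\ge1$. Choose $t_2=d\lceil\ln(Kn)/\nu\rceil$ and $t_2-t_1=d\lceil\ln(\log n)/\nu\rceil$. Since $\lambda(\bQ^k)\le e^{-\nu k}$, we have $\Lambda_2\le1$, and $\Lambda_1=o(1)$ by~\eqref{eq:lambda}. So the discrepancy at time $t_2$ is \whp
\[
\Oh\Big(\frac d\nu\Big(\big(\tfrac12-\alpha\big)\log(Kn)+\log\log n\Big)\Big).
\]

\subsection{The network $\ccc_n$}

Choose $t_2=\log n$ and $t_2-t_1=\lceil\log\log n\rceil$. Then $\bP^{[1,t_2]}=\bJ/n$, so $\Lambda_2=0$. The vector $\bP^{[t_1+1,t_2]}e_w$ is uniform on at least $\log n$ vertices, so $\Lambda_1\le\sqrt2$. The discrepancy is therefore \whp\ at most
\[
(1-2\alpha)\log n+\log\log n+3 .
\]
At $\alpha=1/2$ this is the upper bound of~\cite{MS}.

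\section{Proof of the Lower Bound}\label{sec:lower}

Throughout this section $\alpha=1/2$. Lemma~\ref{lem:round} is nearly tight when every balancer that matters has an excess token and a small weight difference. We build a small network in which this happens, and then combine many copies of it.

To \emph{average} a set of $2^k$ vertices means to run $\ccc_{2^k}$ on it. Let $L$ be a power of two tending to infinity, and put
\[
R=L^3,\qquad m=L^{10},\qquad\kappa=L^{1/8},\qquad K=2(2m)^R .
\]

\begin{lem}\label{lem:gadget}
There are a network $H$ on $4RmK$ vertices, an input $x$ with entries in $\{0,K\}$, and a set $U$ of $mL$ vertices with the following property. With probability at least $\exp(-(4+o(1))\kappa^2mL)$, the mean over $v\in U$ of the final values $y_v-\xi_v$ is $(2+o(1))\kappa$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix $\epsilon>0$ with $c\sqrt{4+\epsilon}<2\sqrt{\ln4}$, and let $n$ be a power of two with $\ln n=(4+\epsilon+o(1))\kappa^2mL$. Since $\log(4RmK)=o(\log n)$, the $n$ vertices split into $n^{1-o(1)}$ copies of $H$. Give half of the copies the input $x$ and the others the input $K\one-x$. Call half of each kind \emph{active} and the rest \emph{passive}. The network has four stages.
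\begin{enumerate}
\item Average the $n/2$ vertices with input $0$, and separately the $n/2$ with input $K$.
\item Run all copies of $H$. This stage ends at time $t_1$.
\item Partition the vertices of $H$ into groups of size $mL$, one of which is $U$, and average every group in every copy. Then partition the passive copies into teams of $L$ copies of the same kind, and average corresponding vertices within each team.
\item Pair each active copy with a passive copy of the other kind, and match corresponding vertices. This is round $t_2$.
\end{enumerate}
Note that $t_2-t_1=\Oh(\log L)=o(\kappa)$.

Run the idealized process on an arbitrary real input with average $\mu$. After stage~(1), copies of the same kind are identical, and corresponding vertices in copies of different kinds have total load $2\mu$. Stages (2) and~(3) preserve this, so stage~(4) leaves $\mu$ everywhere. Hence $\bP^{[1,t_2]}=\bJ/n$ and $\Lambda_2=0$. Each vector $\bP^{[t_1+1,t_2]}e_w$ spreads half of its mass evenly over $mL$ vertices and half evenly over $mL^2$ others. By~\eqref{eq:lambda},
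\[
\Lambda_1^2\le2\log n\cdot\frac{1+1/L}{4mL}=\frac{4+\epsilon+o(1)}{\ln4}\,\kappa^2 .
\]

On our input, stage~(1) changes nothing. The active copies with input $x$ are $n^{1-o(1)}$ independent trials of the event in Lemma~\ref{lem:gadget}, each with success probability at least $n^{-4/(4+\epsilon)-o(1)}$. So \whp\ one of them succeeds. By the first part of Lemma~\ref{lem:round}, the vertices of $U$ in that copy have $y_v-\xi_v\ge(2-o(1))\kappa$ at time $t_2-1$.

Now apply Proposition~\ref{pro:dev} to the passive copies alone, in stages (2) and~(3). There~\eqref{eq:lambda} gives $\Lambda_1^2\le2\log n/(mL^2)=o(\kappa^2)$. So \whp\ all passive vertices have $|y_v-\xi_v|=o(\kappa)$ at time $t_2-1$. After the last round, some load is therefore at least $\mu+(1-o(1))\kappa$.

Since $\alpha=1/2$, the map $y\mapsto K\one-y$ preserves the transition probabilities. Thus the active copies of the other kind \whp\ produce a load of at most $\mu-(1-o(1))\kappa$. The discrepancy is at least $(2-o(1))\kappa$, which exceeds $(t_2-t_1)+c\Lambda_1$ by the choice of $\epsilon$.\qed

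\subsection{Proof of Lemma~\ref{lem:gadget}}

\emph{The network.} Take blocks of $m$ vertices, indexed by $-2R<j\le2R$, and let $U$ be the union of blocks $1,\dots,L$. Every block vertex has $K-1$ private helpers, and $H$ begins by averaging it with them. If $b$ of these $K$ vertices start with $K$ tokens and the others with none, it receives exactly $b$ tokens and no rounding occurs. So a choice of $x$ gives the block vertices any integer loads in $[0,K]$.

Then come $R$ phases, numbered $R,R-1,\dots,1$ in order of execution. In phase $r$, each pair of blocks $(j,j+1)$ with $j+r$ odd performs an \emph{exchange}: one round with $m-1$ balancers between the two blocks. Afterwards each block is \emph{levelled}: we run many sweeps, each matching all pairs in the block one after another, and finally average the block.

We use enough sweeps that, whenever all block means are integers, all blocks become constant with probability at least $1/2$. This is possible because a block's sum of squared loads is an integer in $[0,mK^2]$ that never increases. A nonconstant block with integer mean has two loads differing by at least $2$. A sweep then lowers the sum with probability at least $2^{-m^2}$, since it suffices that no token moves until the first such pair is matched.

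\smallskip
\emph{The weights.} Let $\bA_r$ be the matrix, indexed by blocks, that averages the pairs of phase $r$. Let $f_0$ be the indicator vector of $\{1,\dots,L\}$, and $f_r=\bA_rf_{r-1}$. Let $S_r$ be a simple random walk started at $0$. For $j+r$ odd, induction gives
\[
f_r(j)=f_r(j+1)=\Pro{j+S_r\in\{1,3,\dots,L-1\}},
\]
as the end blocks are never reached. Hence
\[
d_{r,j}:=f_{r-1}(j)-f_{r-1}(j+1)=\Pro{j+S_{r-1}=L}-\Pro{j+S_{r-1}=0}.
\]
No value of $S_{r-1}$ has probability above $r^{-1/2}$. So $|d_{r,j}|\le r^{-1/2}$, $\sum_jd_{r,j}^2\le2$, and $\|f_R\|^2\le L\cdot L/\sqrt R=\sqrt L$. By~\eqref{eq:energy}, $\sum_{r,j}d_{r,j}^2=2(L-\|f_R\|^2)$. Put $h_{r,j}=d_{r,j}$ for $r>\sqrt L$ and $h_{r,j}=0$ otherwise. Then
\begin{equation}\label{eq:h}
\sum_{r,j}h_{r,j}^2=(2-o(1))L\qquad\text{and}\qquad\kappa|h_{r,j}|\le L^{-1/8}.
\end{equation}

\smallskip
\emph{The plan.} Suppose blocks $j$ and $j+1$ enter an exchange with constant loads $b,b'$ of different parity. Then all $m-1$ balancers have an excess token. If $\frac{m-1}2+\delta$ of these tokens go to block $j$, the new block means $\bar b,\bar b'$ satisfy
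\begin{equation}\label{eq:exchange}
\bar b+\bar b'=b+b',\qquad m(\bar b-\bar b')=b-b'+2\delta .
\end{equation}
We solve these equations backwards. Given integers $\bar b,\bar b'$ of different parity and $\delta\in\mathbb Z+\frac12$, they determine integers $b,b'$ of different parity. Raising $\delta$ by one changes both parities. So we can choose $\delta=\delta_{r,j}$ within $1$ of $\kappa mh_{r,j}$ such that $b\equiv\bar b$ and $b'\equiv\bar b'\pmod2$. By~\eqref{eq:h}, $|\delta_{r,j}|=o(m)$, so this value can occur.

Prescribe the final load $j\bmod2$ for block $j$, and work back through phases $1,\dots,R$. Neighboring blocks always have planned loads of different parity. The largest absolute value grows by a factor of at most $2m$ per phase. After adding $K/2$ to all planned loads they lie in $[0,K]$, and we choose $x$ to produce the initial ones.

\smallskip
\emph{The probability.} The process follows the plan if every exchange has its planned $\delta$ and every levelling succeeds. The standard entropy bound for binomial coefficients gives the planned $\delta=o(m)$ probability at least $\frac1m\exp(-(2+o(1))\delta^2/m)$. Here $\delta_{r,j}^2/m=\kappa^2mh_{r,j}^2+\Oh(1)$, and there are at most $2R^2$ exchanges. By~\eqref{eq:h} the plan is followed with probability at least
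\[
\exp\big(-(4+o(1))\kappa^2mL-\Oh(R^2\log m)\big)=\exp\big(-(4+o(1))\kappa^2mL\big).
\]

\smallskip
\emph{The deviation.} Assume that the plan is followed. Let $\eta$ be the vector of block means of $y-\xi$, which is zero before the phases begin. The idealized process starts each phase with constant blocks and obeys~\eqref{eq:exchange} with $\delta=0$. So phase $r$ maps $\eta$ to
\[
\tilde\bA_r\eta+\sum_j\frac{\delta_{r,j}}m(e_j-e_{j+1}),\qquad\text{where }\tilde\bA_r=\Big(1-\frac1m\Big)\bA_r+\frac1m\mathbf I .
\]
These matrices are symmetric and stochastic, and $\tilde\bA_{r-1}\cdots\tilde\bA_1f_0$ differs from $f_{r-1}$ by at most $R/m$ in every entry. At the end, therefore,
\[
\sum_{j=1}^L\eta_j=\sum_{r,j}\frac{\delta_{r,j}}m\big(d_{r,j}+\Oh(R/m)\big)
=\kappa\sum_{r,j}h_{r,j}^2+\Oh(R^3/m)=(2+o(1))\kappa L .
\]
Dividing by $L$ gives the mean over $U$.\qed

\end{document}
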